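\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VG}{\mathit{VG}}
\newcommand{\EG}{\mathit{EG}}
\newcommand{\QG}{\mathit{QG}}
\newcommand{\WG}{\mathit{WG}}
\newcommand{\RG}{\overline{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cj}[2]{(#1)\triangleright #2}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Virtual knot groups and finger diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Boden, Gaudreau, Harper, Nicas and White that the virtual knot group splits as $\VG_K\cong\RG_K*_\ZZ\ZZ^2$, and that the extended group $\EG_K$ and the quandle group $\QG_K$ are isomorphic to the reduced group $\RG_K$. When each chord of a Gauss diagram is drawn as a thin finger, the defining presentation of $\VG_K$ collapses to that of the amalgam. Neither Alexander numberings nor braids are needed. We also include short accounts of the companion results on almost classical knots.
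\end{abstract}

\maketitle

\section*{Introduction}

Given a virtual knot or link $K$, the virtual knot group $\VG_K$ of \cite{VK} has two commuting auxiliary generators, $s$ for the classical crossings and $q$ for the virtual ones. Its quotients include the extended group $\EG_K$ of Silver and Williams \cite{SW}, the quandle group $\QG_K$ of Manturov \cite{M} and Bardakov and Bellingeri \cite{BB}, and the welded group $\WG_K$. The main theorem of Boden, Gaudreau, Harper, Nicas and White \cite[\S3]{BGHNW} describes all of them in terms of the knot group $G_K$ and a reduced group $\RG_K$, which is read off from a Gauss diagram:
$$\VG_K\cong\RG_K*_\ZZ\ZZ^2,\qquad \EG_K\cong\RG_K\cong\QG_K,\qquad \WG_K\cong G_K*\ZZ.$$

The proof in \cite{BGHNW} numbers the arcs of a planar diagram by winding numbers, conjugates each generator by the corresponding power of $q$ or $s$, and recomputes the relations at each type of crossing. A second proof, outlined in the same paper, makes this change of variables on a virtual braid. Braids are also used by Elhamdadi and Singh \cite{ES} for the analogous statement about virtual biquandles. The argument closest to ours is Nikonov's earlier proof of that statement \cite{N}. He introduces a cocycle counting the virtual crossings on each edge, and puts it in a canonical form by passing to a doubled diagram.

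We share with \cite{N} the idea of choosing a convenient diagram, but we take the Gauss diagram itself, with its chords drawn as fingers. A finger has one classical and one virtual crossing at its tip, and all its other crossings cancel in pairs. The two crossings at the tip give exactly the relations of $\RG_K$, with $v=sq^{-1}$. The earlier proofs are not long, but this one has nothing to number, braid or count, and the generators need no conjugating. A single local calculation gives all the isomorphisms above. Fingers are not new, as they are a form of the surgery along w-arrows of Meilhan and Yasuhara \cite{MY}. Our observation is that $\VG_K$ is already in reduced form on such a diagram.

The proof of the main theorem is complete at the end of Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat the results of \cite{BGHNW} on almost classical knots: the splitting of $\RG_K$, the existence of Seifert surfaces, and the formula for the first Alexander ideal. There we use known ideas and claim only a shorter exposition.

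\section{Virtual knots and Gauss diagrams}\label{s1}

In this section, we fix terminology. All knots and links are oriented. The \emph{short arcs} of a virtual link diagram are the pieces obtained by cutting both strands at every crossing, classical or virtual.

The \emph{Gauss diagram} has a circle for each component and a signed chord for each classical crossing. The foot of the chord marks the over-strand and its head marks the under-strand. The endpoints of the chords cut the circles into \emph{edges}. Two virtual link diagrams with the same Gauss diagram represent the same virtual link \cite[Theorem 1.A]{GPV}.

At a crossing or a chord, we always write $x,y$ for the incoming arcs and $x',y'$ for their respective continuations. At a classical crossing, $y$ is the over-strand and $\ep=\pm1$ is the sign. At a virtual crossing, $\ep$ is the sign it would have if $y$ passed over $x$.

\section{The groups}\label{s2}

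In this section, we recall the groups to be compared. We write $\cj{g}{a}$ for the conjugate $gag^{-1}$.

The group $\VG_K$ is generated by the short arcs and two commuting elements $s,q$. A virtual crossing gives the relations
\begin{equation}\label{virt}
y'=\cj{q^{\ep}}{y},\qquad x'=\cj{q^{-\ep}}{x},
\end{equation}
which do not depend on which strand is called $y$. A classical crossing gives $y'=\cj{s^\ep}{y}$, together with $x'y'=yx$ if $\ep=1$ and $y'x'=xy$ if $\ep=-1$. Up to isomorphisms fixing $s$ and $q$, the group is independent of the diagram \cite[\S2]{VK}. Its quotients by the relations $q=1$, $s=1$ and $s=q$ are, by definition, $\EG_K$, $\QG_K$ and $\WG_K$.

As in \cite{BGHNW}, it is convenient to use $as$ in place of $a$ as the generator for each short arc $a$. The second classical relation says that $x's=\cj{y}{(xs)}$ if $\ep=1$, and that $x's=\cj{s^{-1}y^{-1}s}{(xs)}$ if $\ep=-1$. So in the new generators, which we denote by the old letters, \eqref{virt} is unchanged and the classical relations read
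\begin{equation}\label{real}
y'=\cj{s^{\ep}}{y},\qquad x'=\cj{g}{x},\qquad\text{where } g=y^{\ep}s^{-\ep}=s^{-\ep}(y')^{\ep}.
\end{equation}
The two expressions for $g$ agree by the first relation.

The \emph{reduced group} $\RG_K$ is generated by the edges of a Gauss diagram and one more element $v$. Each chord gives the relations
\begin{equation}\label{red}
y'=\cj{v^{\ep}}{y},\qquad x'=\cj{y^{\ep}v^{-\ep}}{x}.
\end{equation}
Putting $v=1$ gives the Wirtinger presentation of the knot group $G_K$.

\section{Finger diagrams and the reduced group}\label{s3}

In this section, we turn a Gauss diagram $D$ of $K$ into a virtual link diagram and compute $\VG_K$ from it.

Draw the circles of $D$ as the counterclockwise boundaries of disjoint disks in the plane. Draw the chords as embedded arcs outside the disks, meeting in transverse double points. For each chord, push a thin finger out of the disk at its head, along the chord, until the tip just enters the disk at its foot. Declare all crossings between two fingers to be virtual.

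Each tip crosses the circle twice, with opposite signs. Make one of these crossings classical, with the finger underneath, choosing the one that has the sign of the chord. Make the other one virtual; see Figure \ref{fig}. The resulting \emph{finger diagram} has Gauss diagram $D$, so it represents $K$. The bigon at a tip lies to the left of both strands, so \emph{the two strands meet its two crossings in opposite orders}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth]
\begin{scope}
\draw[->] (-1.2,1.5)--(1.2,1.5);
\draw[->] (1.2,0)--(-1.2,0);
\draw[->,dashed] (0,1.5)--(0,0.03);
\node at (0.25,0.75) {$\ep$};
\node at (-1,1.8) {$y$}; \node at (1,1.85) {$y'$};
\node at (1,0.28) {$x$}; \node at (-1,0.33) {$x'$};
\node at (0,-0.5) {a chord};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[->] (-1.2,1.5)--(1.2,1.5);
\draw (1.2,0)--(0.35,0)--(0.35,1.35);
\draw[->] (0.35,1.65) arc (0:180:0.35)--(-0.35,0)--(-1.2,0);
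\draw[thin] (-0.35,1.5) circle (0.13);
\node at (-1,1.8) {$y$}; \node at (1,1.85) {$y'$};
\node at (1,0.28) {$x$}; \node at (-1,0.33) {$x'$};
\node at (0,-0.5) {$\ep=1$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[->] (-1.2,1.5)--(1.2,1.5);
\draw (1.2,0)--(0.35,0)--(0.35,1.65) arc (0:180:0.35);
\draw[->] (-0.35,1.35)--(-0.35,0)--(-1.2,0);
\draw[thin] (0.35,1.5) circle (0.13);
\node at (-1,1.8) {$y$}; \node at (1,1.85) {$y'$};
\node at (1,0.28) {$x$}; \node at (-1,0.33) {$x'$};
\node at (0,-0.5) {$\ep=-1$};
\end{scope}
\end{tikzpicture}
\caption{A chord and its finger. The circled crossings are virtual.}
\label{fig}
\end{figure}

\begin{theorem}\label{main}
Let $K$ be a virtual knot or link with Gauss diagram $D$. Then
\begin{equation}\label{pres}
\VG_K\cong\big\langle\, \text{edges of } D,\ s,\ q \ \big|\ sq=qs,\ \text{relations \eqref{red} with } v=sq^{-1}\big\rangle
\end{equation}
by an isomorphism fixing $s$ and $q$. Consequently,
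$$\VG_K\cong\RG_K*_\ZZ\ZZ^2,\qquad \EG_K\cong\RG_K\cong\QG_K,\qquad \WG_K\cong G_K*\ZZ,$$
where the amalgamation identifies $v\in\RG_K$ with $sq^{-1}\in\langle s,q\rangle=\ZZ^2$.
\end{theorem}

\begin{proof}
We use the finger diagram. Each edge of $D$ lies along one short arc, which we call by the same name. We eliminate the other short arcs by composing the conjugations \eqref{virt} and \eqref{real} along each strand from one edge to the next. This leaves two relations for each chord, which we now compute.

A strand that crosses a finger away from the tip meets its two sides in succession. The sides are oppositely oriented, so the two conjugations, by $q$ and $q^{-1}$, cancel. Only the tips remain.

At the tip of a chord of sign $\ep$, the virtual crossing conjugates the strand $y$ by $q^{-\ep}$ and the strand $x$ by $q^{\ep}$. The classical crossing conjugates $y$ by $s^\ep$. In either order, we get $y'=\cj{v^\ep}{y}$.

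If $x$ meets the classical crossing last, then $y$ meets it first, so the incoming over-arc there is the edge $y$. Thus $x$ is conjugated by
$$y^\ep s^{-\ep}\cdot q^{\ep}=y^\ep v^{-\ep}.$$
Otherwise the outgoing over-arc there is the edge $y'$, and $x$ is conjugated by
$$q^{\ep}\cdot s^{-\ep}(y')^\ep=v^{-\ep}(y')^\ep=y^\ep v^{-\ep}.$$
These are the relations \eqref{red}. Every conjugating element used is a word in $s$, $q$ and the edges of $D$, so the eliminations are Tietze transformations. This proves \eqref{pres}.

The element $v$ has infinite order in $\RG_K$, as one sees by killing the edges, so \eqref{pres} is a presentation of the amalgam. Putting $q=1$ in \eqref{pres} gives $\RG_K$ with $v=s$, and putting $s=1$ gives $\RG_K$ with $v=q^{-1}$. Putting $s=q$ makes $v=1$ and leaves $s$ in no relation, which gives $G_K*\ZZ$.
\end{proof}

\begin{example}
Two circles joined by one positive chord represent the virtual Hopf link. Its finger diagram is the middle picture of Figure \ref{fig}, closed up so that $x'=x$ and $y'=y$. Hence
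$$\VG_K=\langle x,y,s,q\mid [s,q],\ [y,v],\ [x,yv^{-1}]\rangle,\qquad v=sq^{-1}.$$
\end{example}

\section{Almost classical knots}\label{s4}

In this section, a numbering appears for the first time, as a hypothesis. The substitution below is that of \cite[Theorem 5.2]{BGHNW}, and it goes back to Silver and Williams \cite{SW}.

\begin{definition}
Let $p\ge0$, with $\ZZ/0=\ZZ$. A \emph{mod $p$ Alexander numbering} of a Gauss diagram is a map $\la$ from its edges to $\ZZ/p$ such that, at each chord,
\begin{equation}\label{num}
\la(x')=\la(y),\qquad \la(x)=\la(y')=\la(y)-\ep.
\end{equation}
A virtual link is \emph{mod $p$ almost classical} if some Gauss diagram of it has such a numbering. When $p=0$ we omit ``mod $p$''.
\end{definition}

\begin{theorem}
If $K$ is mod $p$ almost classical, then $\RG_K/\langle\!\langle v^p\rangle\!\rangle\cong G_K*\ZZ/p$. In particular, $\RG_K\cong G_K*\ZZ$ if $K$ is almost classical.
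\end{theorem}

\begin{proof}
In the quotient, replace each edge $e$ by the generator $\hat e=\cj{v^{\la(e)}}{e}$. Conjugate the two relations \eqref{red} by $v^{\la(y)-\ep}$ and $v^{\la(y)}$, respectively. By \eqref{num}, they become $\hat y'=\hat y$ and $\hat x'=\cj{\hat y^{\,\ep}}{\hat x}$. These are the Wirtinger relations, and $v$ now occurs only in the relation $v^p=1$.
\end{proof}

\section{Seifert surfaces and the Alexander ideal}\label{s5}

In this section, $\Si$ is a closed connected oriented surface and $I=[0,1]$. A link in $\Si\times I$ has a diagram on $\Si$, and it represents the virtual link with the same Gauss diagram. The \emph{Carter surface} of a virtual link diagram is obtained by thickening its classical crossings and edges to a ribbon surface and capping off the boundary with disks. If it is disconnected, we take the connected sum of its components.

The first result is \cite[Theorem 6.1]{BGHNW}. We replace the induction used there by the familiar device of stacking the level sets of a $2$-chain; compare \cite{C}.

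\begin{theorem}
The following conditions on a virtual link $K$ are equivalent.
\begin{itemize}
\item[(a)] $K$ is almost classical.
\item[(b)] $K$ is represented by a null-homologous link in some $\Si\times I$.
\item[(c)] $K$ is represented by the boundary of a connected oriented surface in some $\Si\times I$.
\end{itemize}
In \textup{(b)} and \textup{(c)}, one may take for $\Si$ the Carter surface of any diagram of $K$ with an Alexander numbering.
\end{theorem}

\begin{proof}
A diagram on a surface is null-homologous exactly when it bounds a $2$-chain $\sum\la(R)R$, where $R$ runs over its regions. This means that $\la$ increases by $1$ across each edge from right to left. Given such a chain, the numbers to the left of the edges satisfy \eqref{num}. Conversely, given \eqref{num}, assign $\la(e)$ to the region left of $e$ and $\la(e)-1$ to the region right of $e$. The two edges at any corner assign the same number, so this is well defined when the regions are disks. Thus the diagram is null-homologous on its Carter surface. This proves (a)$\Leftrightarrow$(b), and (c)$\Rightarrow$(b) is clear.

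Assume (b), and shift the region numbers so that their minimum is $0$. Smooth every crossing along the orientation, which only merges regions with equal numbers. For $k\ge1$, let $S_k$ be the closure of the union of the regions numbered at least $k$. Its oriented boundary consists of the Seifert circuits with the number $k$ on their left. Place the $S_k$ in $\Si\times I$ at heights increasing with $k$.

The two circuits at a crossing lie on consecutive sheets, just as two nested disks do in Seifert's algorithm. Join them by a half-twisted band between these two heights. The result is an embedded oriented surface whose boundary has the given diagram. Since $S_k\ne\Si$, it has no closed component, so it does not separate $\Si\times I$. We can therefore connect its components by tubes joining their positive sides.
\end{proof}

Let $F\subset\Si\times I$ be a connected Seifert surface for $K$, and let $C$ be the cone $(\Si\times I)/(\Si\times1)$. Then $\pi_1(C\sm K)\cong G_K$ by \cite[Proposition 5.1]{KK}. Let $X_\infty$ be the infinite cyclic cover of $C\sm K$ in which each meridian acts as $t$, and set $\Lambda=\ZZ[t^{\pm1}]$.

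For disjoint $1$-cycles $c,d$ in $\Si\times I$, let $\lk(c,d)$ be the intersection number of $c$ with a $2$-chain in $C$ bounded by $d$. Choose a basis $a_1,\dots,a_m$ of $H_1(F)$ and put $V^\pm=\big(\lk(a_i^\pm,a_j)\big)$. Here $a^\pm$ are the push-offs of $a$, and meridians cross $F$ from its negative to its positive side.

The next result is \cite[Theorem 7.2 and Corollary 7.3]{BGHNW}; principality was first proved in \cite{NNST}. We follow the classical argument \cite[Chapter 6]{L}, as \cite{BGHNW} does, and shorten it by using that $C$ is contractible.

\begin{theorem}
The matrix $tV^--V^+$ presents the $\Lambda$-module $H_1(X_\infty)$. The first elementary ideal of $G_K$ is principal, with generator $\det(tV^--V^+)$.
\end{theorem}

\begin{proof}
Let $Y=C\sm F$. Contractibility of $C$, excision and duality give
$$\widetilde H_{k-1}(Y)\cong H_k(C,Y)\cong H^{3-k}(F).$$
So $Y$ is connected, and $d\mapsto\big(\lk(a_i,d)\big)_i$ identifies $H_1(Y)$ with $\ZZ^m$. Cutting $X_\infty$ along the lifts of $F$ gives the Mayer--Vietoris sequence
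$$\Lambda\otimes H_1(F)\xrightarrow{\ a\,\mapsto\, ta^+-a^-\ }\Lambda\otimes H_1(Y)\longrightarrow H_1(X_\infty)\longrightarrow\Lambda\xrightarrow{\ t-1\ }\Lambda.$$
The last map is injective, so $H_1(X_\infty)$ is the cokernel of the first. That map has matrix $tV^--V^+$, because $\lk(a_i,a_j^\pm)=\lk(a_i^\mp,a_j)$.

The Fox matrix of $G_K$ presents the first homology of $X_\infty$ relative to a fiber, which is $H_1(X_\infty)\oplus\Lambda$. Its first elementary ideal is therefore the zeroth elementary ideal of $H_1(X_\infty)$, and this is generated by the determinant.
\end{proof}

\medskip\noindent
{\bf Concluding remarks.} The proof of Theorem \ref{main} in \cite{BGHNW} uses the planarity of the diagram through winding numbers. Here planarity enters through the fact that a Gauss diagram determines a virtual link. That fact and the invariance of $\VG_K$ are the only results quoted in the proof, and both belong to the foundations on which the statement already rests.

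\begin{thebibliography}{99}

\bibitem{BB} V.~G. Bardakov and P.~Bellingeri, \emph{Groups of virtual and welded links}, J. Knot Theory Ramifications \textbf{23} (2014), 1450014.

\bibitem{VK} H.~U. Boden, E.~Dies, A.~I. Gaudreau, A.~Gerlings, E.~Harper and A.~J. Nicas, \emph{Alexander invariants for virtual knots}, J. Knot Theory Ramifications \textbf{24} (2015), 1550009.

\bibitem{BGHNW} H.~U. Boden, R.~Gaudreau, E.~Harper, A.~J. Nicas and L.~White, \emph{Virtual knot groups and almost classical knots}, Fund. Math. \textbf{238} (2017), 101--142; arXiv:1506.01726.

\bibitem{C} M.~Chrisman, \emph{Virtual Seifert surfaces}, arXiv:1712.05715.

\bibitem{ES} M.~Elhamdadi and M.~Singh, \emph{Bridging colorings of virtual links from virtual biquandles to biquandles}, arXiv:2312.05663.

\bibitem{GPV} M.~Goussarov, M.~Polyak and O.~Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology \textbf{39} (2000), 1045--1068.

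\bibitem{KK} N.~Kamada and S.~Kamada, \emph{Abstract link diagrams and virtual knots}, J. Knot Theory Ramifications \textbf{9} (2000), 93--106.

\bibitem{L} W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{M} V.~O. Manturov, \emph{On invariants of virtual links}, Acta Appl. Math. \textbf{72} (2002), 295--309.

\bibitem{MY} J.-B. Meilhan and A.~Yasuhara, \emph{Arrow calculus for welded and classical links}, Algebr. Geom. Topol. \textbf{19} (2019), 397--456.

\bibitem{NNST} T.~Nakamura, Y.~Nakanishi, S.~Satoh and Y.~Tomiyama, \emph{Twin groups of virtual $2$-bridge knots and almost classical knots}, J. Knot Theory Ramifications \textbf{21} (2012), 1250095.

\bibitem{N} I.~Nikonov, \emph{Virtual index cocycles and invariants of virtual links}, arXiv:2011.00248.

\bibitem{SW} D.~S. Silver and S.~G. Williams, \emph{Crowell's derived group and twisted polynomials}, J. Knot Theory Ramifications \textbf{15} (2006), 1079--1094.

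\end{thebibliography}

\end{document}
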